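\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eqdef}{\stackrel{\text{def}}=}
\newcommand{\dL}{\mathtt{L}}
\newcommand{\dR}{\mathtt{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eve}{\boldsymbol{\exists}}
\newcommand{\adam}{\boldsymbol{\forall}}
\newcommand{\powerset}{\mathsf{P}}
\newcommand{\init}{\mathrm{I}}
\newcommand{\lang}{\mathrm{L}}
\newcommand{\trees}{\mathrm{Tr}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\lex}{\mathrm{lex}}
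\newcommand{\fix}{\mathrm{fix}}

\title{Measures of weak-MSO definable sets of trees\\ via a lexicographic maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the probability that an infinite tree generated by a branching process is accepted by a weak alternating automaton. Niwiński, Przybyłko, and Skrzypczak showed how to compare this probability with a given rational number. We give a short proof of their theorem, including its complexity bounds. The distribution of the set of states that accept the tree satisfies a system of quadratic equations, and we show that it is the unique solution that lexicographically maximises an explicit tuple of linear forms. The proof needs neither approximations of the language nor the stochastic order on distributions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

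A recursive property of a random tree gives an equation for its probability. The equation is usually easy to write down, and the work lies in telling which of its solutions is the right one. For the extinction of a Galton--Watson process it is the least one. For properties expressed by tree automata, the same difficulty is at the heart of the following question.

\begin{problem}
\label{pro:main}
Determine the probability that a given automaton accepts a tree produced by a given branching process.
\end{problem}

Chen, Dräger, and Kiefer~\cite{CDK} solved Problem~\ref{pro:main} for deterministic automata. For the coin-flipping measure, Michalewski and Mio~\cite{MM} treated game automata and found that the answer may be irrational. Przybyłko and Skrzypczak~\cite{PS} treated non-deterministic safety automata by passing to distributions over sets of states.

Niwiński, Przybyłko, and Skrzypczak~\cite{NPrS} extended the last method to weak alternating automata, which have the expressive power of weak monadic second-order logic~\cite{MSS}. They approximate the language by alternately decreasing and increasing sequences of languages. They then follow these sequences in the space of distributions, ordered by stochastic domination, and identify each limit as the nearest fixed point, below or above the starting point, of an operator that they prove monotone.

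Niwiński, Parys, and Skrzypczak~\cite{NPaS} later settled the problem for all regular tree languages, with a decision procedure in doubly exponential space. Their proof also works in an ordered space of distributions, and organises the limits by means of a new unary $\mu$-calculus.

Our aim is a simpler proof of the main theorem of~\cite{NPrS}, which is as follows.

\begin{theorem}
\label{thm:main}
Given a weak alternating parity automaton $\CA$, a branching process $\CP$, and a rational number $r$ written in binary, one can decide which of the relations $<$, $=$, $>$ holds between $\mu_\CP(\lang(\CA))$ and $r$. The running time is doubly exponential in the size of $\CA$, singly exponential in the size of $\CP$, and polynomial in the length of $r$.
\end{theorem}

From~\cite{PS,NPrS} we keep the quadratic equation $\beta=\CF(\beta)$ for the distribution of the set of accepting states, and the final appeal to the theory of reals. We replace everything in between by one rule for selecting the solution: \emph{go through the states in the order of increasing priorities, maximising the probability of each state of even priority and minimising that of each state of odd priority}.

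To justify the rule, we realise an arbitrary solution as a random labelling of the random tree by sets of states. At the first state on which this labelling makes errors, all the errors go in the same direction, so they show up in an expected value. Thus we need no approximating languages, no limits of distributions, no stochastic order, and no monotonicity of $\CF$. Branching processes are covered from the start, and the resulting formula has two blocks of quantifiers instead of four.

Both ingredients have precedents, and both are proved below. The random labelling (Lemma~\ref{lem:realise}) is a multi-type version of the \emph{invariant recursive tree process} of Aldous and Bandyopadhyay~\cite[Lemma~6]{AB} and of the \emph{random state tree} of Johnson, Podder, and Skerman~\cite{JPS}. The one-sidedness of errors (Lemma~\ref{lem:compare}) is a form of the classical description of weak automata by successive least and greatest fixed points, cf.~\cite{AN}. What is new, as far as we know, is the selection rule obtained by combining them (Proposition~\ref{pro:lex}).

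The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:labellings}--\ref{sec:computing}. Section~\ref{sec:beyond} is a supplement, in which we adapt the argument to reprove the computability result of~\cite{NPaS}.

\section{Trees, processes, and measure}
\label{sec:trees}

For a finite set $X$, we write $\powerset(X)$ for its powerset and $\CD X$ for the set of probability distributions on $X$. The bracket $[\,\cdot\,]$ equals $1$ if the enclosed condition holds and $0$ otherwise.

A \emph{tree} over a finite alphabet $A$ is a function $t\colon\{\dL,\dR\}^*\to A$. Its root is the empty word $\varepsilon$, the \emph{depth} of a node $v$ is its length $|v|$, and the subtree at $v$ is given by $t\restr_v(w)=t(vw)$. Trees form a compact space $\trees_A$ in the product topology.

We use Kolmogorov's extension theorem~\cite[Chapter~6]{Kal} in the following form. Suppose that for each $h\in\N$ we have a distribution on the $A$-labelled complete binary trees of depth $h$, and that erasing the last level turns the distribution for $h+1$ into the one for $h$. Then exactly one Borel probability measure on $\trees_A$ has these marginals.

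A \emph{branching process} $\CP=\langle A,\tau,\alpha_\init\rangle$ consists of a \emph{branching function} $\tau\colon A\to\CD(A^2)$ and an \emph{initial distribution} $\alpha_\init\in\CD A$, with rational probabilities written in binary. It generates a tree level by level: independently for each node $v$ of the current level, the pair $(t(v\dL),t(v\dR))$ is drawn from $\tau(t(v))$. Let $\mu_a$ be the law of the tree generated from the root letter $a$, and put $\mu_\CP\eqdef\sum_{a}\alpha_\init(a)\,\mu_a$. By construction, given the letters down to depth $h$, the subtrees $t\restr_v$ with $|v|=h$ are independent and have laws $\mu_{t(v)}$. We call this the \emph{branching property}. The coin-flipping measure is the case where $\alpha_\init$ and all $\tau(a)$ are uniform.

\section{Automata and games}
\label{sec:automata}

An \emph{alternating parity automaton} $\CA=\langle A,Q,q_\init,\delta,\Omega\rangle$ has a finite set of states $Q$, an initial state $q_\init$, and priorities $\Omega\colon Q\to\N$. For $q\in Q$ and $a\in A$, the transition $\delta(q,a)$ is a formula built by $\lor$ and $\land$ from atoms $(d,p)\in\{\dL,\dR\}\times Q$. The automaton is \emph{weak} if $\Omega(p)\leq\Omega(q)$ whenever $(d,p)$ occurs in $\delta(q,a)$.

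Over a tree $t$, players $\eve$ and $\adam$ play a game whose positions pair a state, or a subformula of a transition, with a node. The moves are:
\begin{itemize}
\item from $(q,v)$ the play is forced to $\big(\delta(q,t(v)),v\big)$;
\item from $(\phi_1\lor\phi_2,v)$ player $\eve$ moves to $(\phi_1,v)$ or $(\phi_2,v)$;
\item from $(\phi_1\land\phi_2,v)$ player $\adam$ moves to $(\phi_1,v)$ or $(\phi_2,v)$;
\item from $\big((d,p),v\big)$ the play is forced to $(p,vd)$.
\end{itemize}
Player $\eve$ wins a play if the greatest priority seen infinitely often is even. In a weak automaton the priorities along a play never increase, so this is just their eventual value. Put
\[\lambda_t(v)\eqdef\{q\in Q\mid \text{$\eve$ has a winning strategy from $(q,v)$}\},\]
and note that $\lambda_t(v)=\lambda_{t\restr_v}(\varepsilon)$. The \emph{language} of $\CA$ is $\lang(\CA)\eqdef\{t\mid q_\init\in\lambda_t(\varepsilon)\}$.

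Until the end of Section~\ref{sec:computing} we fix a process $\CP$ and a weak automaton $\CA$ over the same alphabet. We name the states $1,\ldots,n$ so that $\Omega(1)\leq\ldots\leq\Omega(n)$.

\section{Labellings}
\label{sec:labellings}

Two sets $P_\dL,P_\dR\subseteq Q$ \emph{satisfy} a formula if it holds when each atom $(d,p)$ is read as ``$p\in P_d$''. Let $\Delta(P_\dL,a,P_\dR)$ be the set of states $q$ such that $P_\dL,P_\dR$ satisfy $\delta(q,a)$. A \emph{labelling} of a tree $t$ is a function $\lambda\colon\{\dL,\dR\}^*\to\powerset(Q)$. It is \emph{consistent} if
\begin{equation}
\label{eq:consistent}
\lambda(v)=\Delta\big(\lambda(v\dL),t(v),\lambda(v\dR)\big)\quad\text{for every node $v$.}
\end{equation}
The labelling $\lambda_t$ is consistent. Indeed, the winner of a play does not depend on a finite prefix, so $\eve$ wins from a disjunction exactly when she wins from some disjunct, and from a conjunction exactly when she wins from both conjuncts.

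We say that $\lambda$ is \emph{correct on} a state $p$ if $p\in\lambda(v)\Leftrightarrow p\in\lambda_t(v)$ for all nodes $v$. The \emph{signed error} of $\lambda$ at the root, for a state $q$, is
\[e_q(t,\lambda)\eqdef(-1)^{\Omega(q)}\cdot\big([q\in\lambda_t(\varepsilon)]-[q\in\lambda(\varepsilon)]\big).\]

\begin{lemma}
\label{lem:compare}
If a consistent labelling $\lambda$ of $t$ is correct on all states of priority smaller than $\Omega(q)$, then $e_q(t,\lambda)\geq0$.
\end{lemma}

\begin{proof}
Call a position $(p,v)$ \emph{true} if $p\in\lambda(v)$, and a position $(\phi,v)$ \emph{true} if $\lambda(v\dL),\lambda(v\dR)$ satisfy $\phi$. The other positions are \emph{false}. By~\eqref{eq:consistent}, forced moves preserve the truth value. Hence from a true position $\eve$ can keep all positions true, and from a false one $\adam$ can keep all positions false.

Let $\Omega(q)$ be even. We assume $q\in\lambda(\varepsilon)$ and show $q\in\lambda_t(\varepsilon)$. Starting from $(q,\varepsilon)$, let $\eve$ keep the positions true. If the priority never drops, she wins. Otherwise the play reaches a true position $(p,v)$ with $\Omega(p)<\Omega(q)$. Then $p\in\lambda_t(v)$ by correctness, and she switches to a winning strategy from there.

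Let $\Omega(q)$ be odd. We assume $q\notin\lambda(\varepsilon)$ and show $q\notin\lambda_t(\varepsilon)$. Suppose that $\eve$ has a winning strategy from $(q,\varepsilon)$, and let $\adam$ play against it keeping the positions false. As $\eve$ wins this play, it reaches a position $(p,v)$ with $\Omega(p)<\Omega(q)$. Her strategy still wins from there, so $p\in\lambda_t(v)$. But the position is false, which contradicts correctness on $p$.
\end{proof}

The lemma also yields the classical fact that the sets we want to measure are Borel.

\begin{corollary}
\label{cor:borel}
For every state $q$, the set $\{t\mid q\in\lambda_t(\varepsilon)\}$ is Borel.
\end{corollary}

\begin{proof}
We use induction on $\Omega(q)$. Let $E$ be the set of trees that have a labelling $\lambda$ satisfying the hypotheses of Lemma~\ref{lem:compare}, with $q\in\lambda(\varepsilon)$ if $\Omega(q)$ is even and $q\notin\lambda(\varepsilon)$ if it is odd. By the lemma, and since $\lambda_t$ satisfies its hypotheses, $E$ is the set in question or its complement. By compactness of the space of labellings, $t\in E$ if and only if for every $h$ some labelling meets the requirements at all nodes of depth at most $h$. For fixed $h$ this is a finite Boolean combination of conditions $t(v)=a$ and $p\in\lambda_{t\restr_v}(\varepsilon)$ with $\Omega(p)<\Omega(q)$, all of which are Borel.
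\end{proof}

\section{Distributions and random labellings}
\label{sec:distributions}

Consider tuples $\beta=(\beta_a)_{a\in A}$ of distributions $\beta_a\in\CD\powerset(Q)$. The one we are looking for is $\beta^*$, where $\beta^*_a$ is the law of $\lambda_t(\varepsilon)$ under $\mu_a$. It determines the measure of the language:
\begin{equation}
\label{eq:value}
\mu_\CP(\lang(\CA))=\mathrm{val}(\beta^*),\qquad\text{where}\quad \mathrm{val}(\beta)\eqdef\sum_{a\in A}\alpha_\init(a)\sum_{P\ni q_\init}\beta_a(P).
\end{equation}
Following~\cite{NPrS}, define an operator $\CF$ on such tuples by
\[\CF(\beta)_a(P)\eqdef\sum_{b,c\in A}\ \sum_{P_\dL,P_\dR\subseteq Q}[\Delta(P_\dL,a,P_\dR)=P]\cdot\tau(a)(b,c)\cdot\beta_b(P_\dL)\cdot\beta_c(P_\dR).\]
In words, $\CF(\beta)_a$ is the law of $\Delta(P_\dL,a,P_\dR)$ when we draw $(b,c)$ from $\tau(a)$, and then draw $P_\dL$ from $\beta_b$ and $P_\dR$ from $\beta_c$ independently. The consistency of $\lambda_t$ and the branching property give $\beta^*=\CF(\beta^*)$.

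Every other fixed point of $\CF$ also comes from a consistent labelling, provided that the labelling may use randomness of its own, cf.~\cite{AB,JPS}. We view a pair $(t,\lambda)$ as a tree over $A\times\powerset(Q)$.

\begin{lemma}
\label{lem:realise}
If $\beta=\CF(\beta)$, then there are Borel probability measures $(\nu_a)_{a\in A}$ on pairs $(t,\lambda)$ such that under $\nu_a$:
\begin{enumerate}
\item[(i)] $t$ has law $\mu_a$, the set $\lambda(\varepsilon)$ has law $\beta_a$, and $\lambda$ is almost surely consistent;
\item[(ii)] for every node $v$, the law of $(t\restr_v,\lambda\restr_v)$ is a convex combination of the measures $(\nu_b)_{b\in A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following experiment $X(a,h)$. Generate $t$ down to depth $h$ from the root letter $a$. For the nodes $v$ of depth $h$, draw the sets $\lambda(v)$ independently from $\beta_{t(v)}$. Then compute $\lambda$ at smaller depths by~\eqref{eq:consistent}.

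In $X(a,h+1)$, given the letters down to depth $h$, the sets $\lambda(v)$ with $|v|=h$ are independent and have laws $\CF(\beta)_{t(v)}=\beta_{t(v)}$. So erasing the last level of $X(a,h+1)$ gives $X(a,h)$, and Kolmogorov's theorem provides a measure $\nu_a$ with these marginals.

The law of $\lambda(\varepsilon)$ is read off from $X(a,0)$, and the rest of~(i) holds by construction. For~(ii), note that in $X(a,|v|+h)$, given $t(v)=b$, the part rooted at $v$ is produced by $X(b,h)$.
\end{proof}

\section{The extremal fixed point}
\label{sec:extremal}

We can now single out $\beta^*$. Define the \emph{score} $s(\beta)=(s_1(\beta),\ldots,s_n(\beta))\in\R^n$ by
\[s_q(\beta)\eqdef(-1)^{\Omega(q)}\sum_{a\in A}\sum_{P\ni q}\beta_a(P).\]
We write $x<_\lex y$ if $x\neq y$ and $x$ is smaller at the first coordinate where they differ.

\begin{proposition}
\label{pro:lex}
If $\beta=\CF(\beta)$ and $\beta\neq\beta^*$, then $s(\beta)<_\lex s(\beta^*)$.
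\end{proposition}

\begin{proof}
Take the measures of Lemma~\ref{lem:realise} and let $\nu=\sum_a\nu_a$. By~(i), for every state $q$,
\begin{equation}
\label{eq:score}
s_q(\beta^*)-s_q(\beta)=\int e_q\,d\nu.
\end{equation}
If all the errors $e_q$ vanished $\nu$-almost everywhere, then $\lambda(\varepsilon)=\lambda_t(\varepsilon)$ would hold almost surely under each $\nu_a$, giving $\beta=\beta^*$. So let $q$ be the least state such that $e_q$ does not vanish almost everywhere.

Take $p<q$. Then $s_p(\beta)=s_p(\beta^*)$ by~\eqref{eq:score}. Moreover, by~(ii), for each node $v$ we have $e_p(t\restr_v,\lambda\restr_v)=0$ almost everywhere. There are countably many nodes, so for almost all $(t,\lambda)$ the labelling $\lambda$ is correct on $p$.

The states $p<q$ include all those of priority smaller than $\Omega(q)$. Thus Lemma~\ref{lem:compare} gives $e_q\geq0$ almost everywhere. As $e_q$ does not vanish almost everywhere, its integral is positive, and $s_q(\beta)<s_q(\beta^*)$ by~\eqref{eq:score}.
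\end{proof}

\section{Computing measures}
\label{sec:computing}

It remains to write Proposition~\ref{pro:lex} as a sentence about real numbers. We decide it using the following special case of Renegar's bound.

\begin{theorem}[{\cite[Theorem~1.1]{Ren}}]
\label{thm:renegar}
Let $\varphi(x,y)$ be a Boolean combination of $m\geq2$ polynomial equations and inequalities of degree at most $2$, with integer coefficients written in binary, and let $\ell$ be its length. The sentence $\exists x\in\R^k.\ \forall y\in\R^k.\ \varphi(x,y)$ can be decided in time $\ell^{O(1)}\cdot m^{O(k^2)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A tuple $\beta$ is a vector of $k=|A|\cdot2^{n}$ reals. Let $\fix(\beta)$ say that its entries are non-negative, that each $\beta_a$ sums to $1$, and that $\beta=\CF(\beta)$. Let $\bowtie$ be one of $<$, $=$, $>$. By Proposition~\ref{pro:lex} and~\eqref{eq:value}, we have $\mu_\CP(\lang(\CA))\bowtie r$ if and only if
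\begin{equation}
\label{eq:sentence}
\exists\beta.\ \forall\gamma.\quad \fix(\beta)\ \land\ \big(\fix(\gamma)\rightarrow s(\gamma)\leq_\lex s(\beta)\big)\ \land\ \mathrm{val}(\beta)\bowtie r.
\end{equation}
Here $x\leq_\lex y$ is written with $O(n)$ comparisons, as $x_1<y_1\lor\big(x_1=y_1\land(x_2<y_2\lor\cdots)\big)$. So~\eqref{eq:sentence} has $O(k)$ equations and inequalities, each of degree at most $2$.

Let $N$ be the total length of the input. The sentence can be written down, with denominators cleared, in time polynomial in $N$ and $k$. By Theorem~\ref{thm:renegar} it can be decided in time
\[N^{O(1)}\cdot2^{O(k^2\log k)},\qquad\text{where } k=|A|\cdot 2^{|Q|}.\]
This is doubly exponential in $|Q|$, singly exponential in $|A|$, and polynomial in everything else, including the length of $r$.
\end{proof}

Replacing ``${}\bowtie r$'' in~\eqref{eq:sentence} by ``${}=x$'' gives a prenex formula with two quantifier blocks that defines the number $\mu_\CP(\lang(\CA))$. Its size is exponential in $\CA$ and polynomial in $\CP$, so we also recover the representation of the measure given in~\cite{NPrS}.

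\section{Beyond weak automata}
\label{sec:beyond}

This section is not needed for Theorem~\ref{thm:main}. We show that random labellings also solve Problem~\ref{pro:main} in general, making no claim about complexity. We rely on two further known facts. Parity games are determined~\cite{GTW}. Languages of alternating parity automata, being regular~\cite{GTW}, are measurable for the completion of every Borel probability measure~\cite{GMMS}. With the latter in place of Corollary~\ref{cor:borel}, Section~\ref{sec:distributions} and Equation~\eqref{eq:score} hold for all automata, and for branching functions with arbitrary real probabilities.

We now allow a transition to be a constant, \emph{true} or \emph{false}, which ends the play with a win for $\eve$ or $\adam$ respectively. A state is \emph{live} if it has a transition that is not a constant.

\begin{theorem}[{cf.~\cite{NPaS}}]
\label{thm:general}
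Given an alternating parity automaton $\CA$, one can compute a first-order formula $\Phi_\CA(\tau,\beta)$ over $\R$ which, for every branching function $\tau$, holds exactly for $\beta=\beta^*$.
\end{theorem}

\begin{proof}
We use induction on the number of live states. If there are none, then $\CF$ is constant and $\fix(\beta)$ will do. Otherwise, let $q$ have the greatest priority among the live states. Let $\CA'$ be the automaton over $A\times\powerset(Q)$, with the same states and priorities, in which $\delta'(q,(a,P))$ is the truth value of ``$q\in P$'' and $\delta'(p,(a,P))=\delta(p,a)$ for $p\neq q$. It has fewer live states. Its game over $(t,\lambda)$ is the game of $\CA$ over $t$, stopped at the positions $(q,v)$, where $\lambda$ names the winner. Let $\lambda'_{t,\lambda}(v)$ be the set of states from which $\eve$ wins the stopped game at $v$.

Call $\lambda$ \emph{justified} if it is consistent for $\CA$ and $\lambda=\lambda'_{t,\lambda}$. We make three observations.
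\begin{enumerate}
\item[(a)] \emph{The labelling $\lambda_t$ is justified.} Stopping a game at some positions and awarding them to their actual winners does not change the winner anywhere.
\item[(b)] \emph{A justified $\lambda$ that is correct on $q$ equals $\lambda_t$.} The automaton $\CA'$ consults the labelling only about $q$, so $\lambda=\lambda'_{t,\lambda}=\lambda'_{t,\lambda_t}=\lambda_t$.
\item[(c)] \emph{A justified $\lambda$ satisfies $e_q(t,\lambda)\geq0$.} Let $\Omega(q)$ be even and $q\in\lambda(\varepsilon)$. From a true position $(q,v)$, as in Lemma~\ref{lem:compare}, player $\eve$ either wins at once or reaches a true position $(p,vd)$. By justification she wins the stopped game from there. She follows a winning strategy for it, and starts over if she meets a position $(q,w)$, which is necessarily true. The play either visits $q$ infinitely often or ends with a play that she wins in the stopped game without meeting $q$. In both cases she wins. For odd $\Omega(q)$ and $q\notin\lambda(\varepsilon)$, determinacy allows the same argument for $\adam$.
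\end{enumerate}

Call a fixed point $\beta$ \emph{good} if $\lambda$ is almost surely justified under each measure $\nu_a$ constructed in Lemma~\ref{lem:realise}. For $\beta=\beta^*$, the branching property shows that $\nu_a$ is the law of $(t,\lambda_t)$, so $\beta^*$ is good by~(a). For every good $\beta$ we have $s_q(\beta)\leq s_q(\beta^*)$ by~(c) and~\eqref{eq:score}. If equality holds, then $e_q=0$ almost everywhere, so $\lambda$ is almost surely correct on $q$ by Lemma~\ref{lem:realise}(ii), and $\beta=\beta^*$ by~(b). Thus $\beta^*$ is the unique good fixed point that maximises $s_q$, and it suffices to express goodness by a formula.

As in~\cite{JPS}, the random pair $(t,\lambda)$ is itself generated by a branching process. Since $\beta=\CF(\beta)$, there is a branching function $\tau'$ over $A\times\powerset(Q)$ satisfying
\begin{equation}
\label{eq:tau}
\beta_a(P)\cdot\tau'(a,P)\big((b,P_\dL),(c,P_\dR)\big)=[\Delta(P_\dL,a,P_\dR)=P]\cdot\tau(a)(b,c)\cdot\beta_b(P_\dL)\cdot\beta_c(P_\dR).
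\end{equation}
Take any such $\tau'$, and let $\mu'_{(a,P)}$ be the measures it generates. Applying~\eqref{eq:tau} at the inner nodes of a tree of depth $h$, from the root downwards, shows that $\sum_P\beta_a(P)\,\mu'_{(a,P)}$ gives this tree the same probability as $X(a,h)$. So this mixture is $\nu_a$.

By Lemma~\ref{lem:realise}(ii), $\beta$ is good if and only if $\lambda(\varepsilon)=\lambda'_{t,\lambda}(\varepsilon)$ almost surely under each $\nu_a$. Therefore $\beta$ is a good fixed point if and only if $\fix(\beta)$ holds and there are a branching function $\tau'$ satisfying~\eqref{eq:tau} and a tuple $\beta'$ such that
\[\Phi_{\CA'}(\tau',\beta')\ \land\ \bigwedge_{a,P}\big(\beta_a(P)>0\rightarrow\beta'_{(a,P)}(P)=1\big).\]
This is a first-order condition on $\tau$ and $\beta$.
\end{proof}

By~\eqref{eq:value} and Tarski's effective quantifier elimination~\cite{Tar}, it follows that $\mu_\CP(\lang(\CA))$ is an algebraic number computable from $\CA$ and $\CP$.

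\section{Conclusions}
\label{sec:conclusions}

The measure of the language of a weak alternating automaton can be read off from the lexicographic maximum of a linear map over the solutions of one quadratic system. The proof is short because a competing solution is compared with the true one tree by tree, where a game argument is available, and only an expected value has to be carried back to distributions. Weakness enters only through Lemma~\ref{lem:compare}. We do not know whether the universal quantifier in~\eqref{eq:sentence} can be avoided without a substantial increase in the size of the sentence.

\begin{thebibliography}{99}

\bibitem{AB} D.~J. Aldous and A.~Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Annals of Applied Probability}, 15(2):1047--1110, 2005.

\bibitem{AN} A.~Arnold and D.~Niwiński. Fixed point characterization of weak monadic logic definable sets of trees. In \emph{Tree Automata and Languages}, pages 159--188. North-Holland, 1992.

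\bibitem{CDK} T.~Chen, K.~Dräger, and S.~Kiefer. Model checking stochastic branching processes. In \emph{MFCS}, 2012. arXiv:1206.1317.

\bibitem{GMMS} T.~Gogacz, H.~Michalewski, M.~Mio, and M.~Skrzypczak. Measure properties of regular sets of trees. \emph{Information and Computation}, 256:108--130, 2017.

\bibitem{GTW} E.~Grädel, W.~Thomas, and T.~Wilke, editors. \emph{Automata, Logics, and Infinite Games}. LNCS 2500. Springer, 2002.

\bibitem{JPS} T.~Johnson, M.~Podder, and F.~Skerman. Random tree recursions: which fixed points correspond to tangible sets of trees? \emph{Random Structures \& Algorithms}, 56(3), 2020. arXiv:1808.03019.

\bibitem{Kal} O.~Kallenberg. \emph{Foundations of Modern Probability}. Second edition. Springer, 2002.

\bibitem{MM} H.~Michalewski and M.~Mio. On the problem of computing the probability of regular sets of trees. In \emph{FSTTCS}, LIPIcs 45, pages 489--502, 2015.

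\bibitem{MSS} D.~E. Muller, A.~Saoudi, and P.~E. Schupp. Alternating automata, the weak monadic theory of trees and its complexity. \emph{Theoretical Computer Science}, 97(2):233--244, 1992.

\bibitem{NPaS} D.~Niwiński, P.~Parys, and M.~Skrzypczak. On the computability of measures of regular sets of infinite trees. arXiv:2304.12158. Conference version: The probabilistic Rabin tree theorem, \emph{LICS}, 2023.

\bibitem{NPrS} D.~Niwiński, M.~Przybyłko, and M.~Skrzypczak. Computing measures of weak-MSO definable sets of trees. In \emph{ICALP}, LIPIcs 168, pages 136:1--136:18, 2020. Full version: arXiv:2410.13479.

\bibitem{PS} M.~Przybyłko and M.~Skrzypczak. The uniform measure of simple regular sets of infinite trees. arXiv:2001.11576, 2020.

\bibitem{Ren} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part~I. \emph{Journal of Symbolic Computation}, 13(3):255--299, 1992.

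\bibitem{Tar} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\end{thebibliography}

\end{document}
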